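\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lb}{\overline{\Lambda}}

\begin{document}

\title{Necessary and sufficient conditions in the Darling--Erd\H{o}s theorem for L\'evy processes at zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an arbitrary L\'evy process, centered at its median and divided by a function that varies regularly at zero with index $1/\alpha$, $0<\alpha\le2$. We give necessary and sufficient conditions for its supremum over $[t,1]$ to have an $\alpha$-Fr\'echet limit as $t\downarrow0$. It follows that, with suitable norming, the Darling--Erd\H{o}s theorem of Kevei and Mason needs no regular variation of the L\'evy measure. In the regularly varying case we determine exactly when their logarithmic norming is correct, and by how much the negative jumps may dominate.
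\end{abstract}

\section{Introduction}\label{s1}

Let $S_n$ be the partial sums of i.i.d.\ random variables with mean zero and variance one. The theorem of Darling and Erd\H{o}s \cite{DE} says that, under a third moment assumption, $\max_{k\le n}S_k/\sqrt k$ has a Gumbel limit after an affine normalization. Einmahl \cite{E89} found the exact moment condition; see \cite{EM89} for martingales and \cite{DGE} for random vectors. Heavy tails lead to a different limit. Suppose that the right tail of the summands is asymptotic to $x^{-\alpha}$, $\alpha\in(0,1)\cup(1,2)$, that the left tail is $O(x^{-\alpha})$, and that the mean is zero if it exists. Bertoin \cite{B98} showed that $(\log n)^{-1/\alpha}\max_{k\le n}k^{-1/\alpha}S_k$ then converges to the Fr\'echet law $\Phi_\alpha(x)=\exp(-x^{-\alpha})$, $x>0$.

Kevei and Mason \cite{KM} studied the small time problem for a L\'evy process $X$ without Gaussian part. They assume that the right and left tails $\Lb_\pm$ of its L\'evy measure satisfy, as $x\downarrow0$,
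\begin{gather}
\Lb_+(x)=x^{-\alpha}\ell(x),\qquad 0<\alpha<2,\quad \ell\text{ slowly varying},\label{RV}\\
\Lb_-(x)=O(\Lb_+(x)).\label{bal}
\end{gather}
They also assume that $\ell$ is \emph{super-slowly varying}, that is, $\ell(x(\log 1/x)^{-\delta})/\ell(x)\to1$ locally uniformly in $\delta\ge0$. With
\begin{equation}\label{aKM}
a(s)=\sup\{x:\Lb_+(x)>1/s\},
\end{equation}
their main result \cite[Theorem 4]{KM} is that
\begin{equation}\label{KM}
\lim_{t\downarrow0}\p\left((\log 1/t)^{-1/\alpha}\sup_{t\le s\le1}\frac{X_s-c(s)}{a(s)}\le x\right)=\Phi_\alpha(x),\qquad x>0.
\end{equation}
Here $c=0$ for $\alpha\ne1$, the drift being removed if $\alpha<1$. For $\alpha=1$ they require in addition that the negative jumps be summable; see Remark \ref{r:one} for that case. (All our references to \cite{KM} are to the arXiv version of June 2019.)

We characterize this kind of limit theorem. Theorem \ref{t:main} treats every L\'evy process, every nondecreasing $a$ that is regularly varying with index $1/\alpha$, $0<\alpha\le2$, and every norming $b(t)\to\infty$ in place of $(\log1/t)^{1/\alpha}$. With median centering, the limit is $\Phi_\alpha$ if and only if two conditions hold: one identifies $b$, and the other is an integral test. There are three consequences.
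\begin{itemize}
\item Assumption \eqref{RV} can be deleted. Every process without Gaussian part that satisfies \eqref{bal} and has Blumenthal--Getoor index $\alpha\in(0,2)$ obeys a Darling--Erd\H{o}s theorem with limit $\Phi_\alpha$, for suitable $a$ and $b$ (Theorem \ref{t:BG}).
\item Under \eqref{RV} and \eqref{bal} the theorem holds for every $\ell$ and every $\alpha\in(0,2)$, with $a$ as in \eqref{aKM}. The logarithmic norming is correct exactly when a certain average of $\ell$ tends to one (Theorem \ref{t:RV}).
\item Assumption \eqref{bal} can be relaxed by a factor of about $\log(1/x)$, and we find the sharp factor (Theorem \ref{t:neg}).
\end{itemize}
Processes for which the limit is of Gumbel type are not studied here.

The idea of comparing the process with its largest jump is taken from \cite{B98} and \cite{KM}. Our integral test is a distributional counterpart of the almost sure tests of Bertoin, Doney and Maller \cite{BDM} for power boundaries. Section \ref{s2} contains the notation and Section \ref{s3} the results. The proofs are in Sections \ref{s4} and \ref{s5}. They rest on a pair of matching exponential bounds that hold for all L\'evy processes.

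\section{Notation}\label{s2}

Let $X$ be a L\'evy process with triplet $(\gamma,\sigma^2,\Lambda)$. For $x>0$ write $\Lb_+(x)=\Lambda((x,\infty))$, $\Lb_-(x)=\Lambda((-\infty,-x))$, $\Lb=\Lb_++\Lb_-$, and
\[
\nu(x)=\gamma+\int y\,(1_{\{|y|\le x\}}-1_{\{|y|\le1\}})\,\Lambda(\dd y).
\]
With $B$ a Brownian motion, $N$ the jump measure and $\widetilde N$ its compensated version,
\begin{equation}\label{LI}
X_s=s\nu(x)+\sigma B_s+\int_0^s\!\!\int_{|y|\le x}y\,\widetilde N(\dd u,\dd y)+\int_0^s\!\!\int_{|y|>x}y\,N(\dd u,\dd y).
\end{equation}
If $X$ has bounded variation, $\gamma_0=\nu(0+)$ is its drift. Following Pruitt \cite{Pruitt}, put
\[
h(x)=\frac{\sigma^2}{x^2}+\int\Big(1\wedge\frac{y^2}{x^2}\Big)\Lambda(\dd y)
=\frac{\sigma^2}{x^2}+\frac2{x^2}\int_0^xy\Lb(y)\,\dd y .
\]
This function is nonincreasing, $h(\infty)=0$, and $x^2h(x)$ is nondecreasing. Kolmogorov's inequality and \eqref{LI} give
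\begin{equation}\label{K}
\p\Big(\sup_{u\le s}|X_u-u\nu(x)|>\eps x\Big)\le\eps^{-2}sh(x),\qquad0<\eps\le1 .
\end{equation}
We also use the classical concentration inequality for infinitely divisible laws (see \cite{Esseen} and \cite[Chapter III]{Petrov}): for an absolute constant $C_0$,
\begin{equation}\label{conc}
\sup_z\p(z\le X_s\le z+x)\le C_0\,(sh(x))^{-1/2}.
\end{equation}

For $s,x,\eps>0$ define
\[
R_\eps(s,x)=\sup\Big\{r\ge1:\ s\int_{1/r}^1h(vx)\,\dd v\le\eps\Big\}\in(1,\infty].
\]
It is nondecreasing in $x$ and in $\eps$. The two monotonicity properties of $h$ give
\begin{gather}
R_\eps(s,x)\ge1+\frac{\eps}{sh(x)},\qquad R_\eps(s,x/2)\ge R_{\eps/4}(s,x),\label{R1}\\
sh(x)\le2\eps\quad\text{and}\quad sh(x/r)\le2\eps r\qquad\text{for finite }r\in[2,R_\eps(s,x)].\label{R2}
\end{gather}
For \eqref{R2}, restrict the integral to $[1/2,1]$ and to $[1/r,2/r]$, respectively.

Throughout, $0<\alpha\le2$, the function $a:(0,1]\to(0,\infty)$ is nondecreasing and regularly varying at zero with index $1/\alpha$, and $c$ is a bounded Borel function on $(0,1]$. Fix $D\ge1$ with $a(s)\le Da(s/2)$ for all $s$. Let $m_s=\sup_{u\le s}(\Delta X_u\vee0)$ and
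\[
Z_t=\sup_{t\le s\le1}\frac{X_s-c(s)}{a(s)},\qquad
Y_t=\sup_{t\le s\le1}\frac{\sup_{0<u\le s}(X_u-c(u))}{a(s)},\qquad
M_t=\sup_{t\le s\le1}\frac{m_s}{a(s)}.
\]
Unless stated otherwise, limits are taken as $t\downarrow0$. We write $L=\log(1/t)$, and $b=b(t)$ denotes a positive function tending to infinity. We abbreviate
\[
g(s)=b(t)a(s),\qquad w(s)=sh(g(s)),\qquad d(t)=b(t)a(t).
\]
Note that $g$ and $w$ depend on $t$. Karamata's theorem and Potter's bounds are used as in \cite[Chapter 1]{BGT}.

\section{Results}\label{s3}

Put
\[
H_t(x)=\int_t^1\Lb_+(xa(s))\,\dd s,\qquad b_*(t)=\inf\{x\ge1:H_t(x)\le1\}.
\]
The function $b_*$ is nonincreasing. Since $M_t$ is the larger of $m_t/a(t)$ and $\sup_{t<s\le1}\Delta X_s/a(s)$, the Poisson property of the jumps gives, as in \cite{KM},
\begin{equation}\label{Mlaw}
\p(M_t\le x)=\exp\{-H_t(x)-t\Lb_+(xa(t))\},\qquad x>0.
\end{equation}
The first result shows that the Fr\'echet limit of $M_t$ comes from the regular variation of $a$. No regularity of $\Lambda$ is needed.

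\begin{theorem}\label{t:M}
Suppose that $t\Lb_+(xd(t))\to0$ for all $x>0$. Then for all $x>0$
\begin{equation}\label{Hscale}
H_t(xb)=(x^{-\alpha}+o(1))H_t(b)+o(1).
\end{equation}
Suppose also that
\begin{equation}\label{J}\tag{J}
H_t(b(t))\to1,
\end{equation}
which is automatic if $b=b_*$. Then $b\sim b_*$, the function $b_*$ is slowly varying at zero, and $M_t/b(t)$ converges in law to $\Phi_\alpha$.
\end{theorem}

We ask when
\begin{equation}\label{DE}\tag{DE}
\lim_{t\downarrow0}\p(Z_t\le xb(t))=\Phi_\alpha(x)\qquad\text{for all }x>0.
\end{equation}
The answer involves \eqref{J}, the integral test
\begin{equation}\label{I}\tag{I}
I_t(\eps):=\int_t^1\exp\{-\eps R_\eps(s,b(t)a(s))\}\,\frac{\dd s}s\to0\qquad\text{for all }\eps>0,
\end{equation}
and the centering condition
\begin{equation}\label{C}\tag{C}
\frac{X_t-c(t)}{a(t)b(t)}\to0\quad\text{in probability}.
\end{equation}
Roughly, the integrand in \eqref{I} is the probability of a rise of order $\eps g(s)$ in time $s$ without the help of one large jump. By \eqref{R1}, condition \eqref{I} is unaffected if $b$ is replaced by an asymptotically equivalent function.

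\begin{theorem}\label{t:main}
Let $X$ be any L\'evy process.
\begin{itemize}
\item[(i)] If \eqref{J}, \eqref{I} and \eqref{C} hold, then $Z_t-M_t$ and $Y_t-M_t$ are $o_\p(b(t))$. In particular \eqref{DE} holds, both for $Z_t$ and for $Y_t$.
\item[(ii)] If $\liminf_{s\downarrow0}\p(X_s\ge c(s))>0$, then \eqref{DE} implies \eqref{J}, \eqref{I} and \eqref{C}.
\item[(iii)] If $c(s)$ is a median of $X_s$, then \eqref{DE} holds if and only if \eqref{J} and \eqref{I} hold.
\end{itemize}
\end{theorem}

No regularity of $b$ is assumed. With median centering, some $b\to\infty$ satisfies \eqref{DE} if and only if $b_*\to\infty$ and $b_*$ satisfies \eqref{I}. The next proposition helps in checking the conditions.

\begin{proposition}\label{p:check}
\begin{itemize}
\item[(i)] If $b$ is nonincreasing and $R_\eps(t,d(t))/\log L\to\infty$ for all $\eps>0$, then \eqref{I} holds. This is the case in particular if $th(d(t))\log L\to0$.
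\item[(ii)] Assume \eqref{J} and \eqref{I}. If $\alpha>1$, then \eqref{C} holds with $c=0$. If $\alpha<1$, then $X$ has bounded variation and \eqref{C} holds with $c(s)=\gamma_0s$.
\item[(iii)] If $\alpha<1$ and \eqref{J} holds, then \eqref{I} is equivalent to $th(d(t))\to0$.
\end{itemize}
\end{proposition}

The Blumenthal--Getoor index of $X$ is $\inf\{\beta>0:\int_{|y|\le1}|y|^\beta\Lambda(\dd y)<\infty\}$.

\begin{theorem}\label{t:BG}
Suppose that $\sigma=0$, that \eqref{bal} holds, and that $X$ has Blumenthal--Getoor index $\alpha\in(0,2)$. Then $a$ can be chosen, regularly varying with index $1/\alpha$, so that
\begin{equation}\label{prox}
0<\limsup_{t\downarrow0}t\Lb_+(a(t))<\infty .
\end{equation}
For every such $a$, conditions \eqref{J}, \eqref{I}, \eqref{C}, and hence \eqref{DE}, hold with $b=b_*$ and $c(s)=s\nu(a(s))$.

If \eqref{bal} is dropped and $\Lb_+$ is replaced by $\Lb$ in \eqref{prox} and in the definition of $b_*$, then \eqref{DE} holds for $\sup_{t\le s\le1}|X_s-c(s)|/a(s)$.
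\end{theorem}

We return to \eqref{RV} and \eqref{aKM}, under which $s\Lb_+(a(s))\to1$ as $s\downarrow0$. Fix $t_0$ with $s\Lb_+(a(s))\ge1/2$ on $(0,t_0]$, and set
\[
\Theta(t)=\frac1L\int_t^{t_0}\frac{\ell(L^{1/\alpha}a(s))}{\ell(a(s))}\,\frac{\dd s}s .
\]

\begin{theorem}\label{t:RV}
Assume \eqref{RV}, \eqref{aKM}, $\sigma=0$, and $\Lb_-(x)=O(\Lb_+(x)(\log1/x)^\kappa)$ for some $0\le\kappa<1$. Let $c(s)$ equal $\gamma_0s$, $s\nu(a(s))$ or $0$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Then $b_*(t)=L^{1/\alpha+o(1)}$, and \eqref{J}, \eqref{I}, \eqref{C}, and hence \eqref{DE}, hold with $b=b_*$. Moreover
\begin{equation}\label{Theta}
\p(Z_t\le xL^{1/\alpha})=\exp\{-\Theta(t)x^{-\alpha}\}+o(1),\qquad x>0.
\end{equation}
Thus \eqref{KM} holds if and only if $\Theta(t)\to1$.
\end{theorem}

\begin{remark}\label{r:Theta}
The proof shows that the range $s>e^{-\sqrt L}$ contributes $o(1)$ to $\Theta$. Hence $\Theta\to1$ and $b_*\sim L^{1/\alpha}$ if $\ell$ is super-slowly varying. The function $\ell(x)=\exp\{\log(1/x)/\log\log(1/x)\}$ is noted in \cite{KM} as not being super-slowly varying. For it the integrand is bounded on $[t,e^{-\sqrt L}]$ and tends to $e^{-1/\alpha}$ at $s=t^u$, $0<u\le1$. So the limit in \eqref{KM} is $\exp(-e^{-1/\alpha}x^{-\alpha})$ instead of $\Phi_\alpha(x)$.
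\end{remark}

The last theorem allows arbitrary negative jumps. For small $x$ let
\[
q(x)=\begin{cases}
\log(1/x),&0<\alpha<1,\\
\log(1/x)/\log\log\log(1/x),&\alpha=1,\\
\log(1/x)/(\log\log(1/x))^{\alpha-1},&1<\alpha<2.
\end{cases}
\]

\begin{theorem}\label{t:neg}
Assume \eqref{RV}, \eqref{aKM} and $\sigma=0$, and let $b=b_*$. If $\alpha<1$, assume that $X$ has bounded variation and $\gamma_0=0$. Let $c=0$ if $\alpha\ne1$, and let $c(s)$ be a median of $X_s$ if $\alpha=1$.
\begin{itemize}
\item[(i)] For $\alpha\ge1$, \eqref{DE} is equivalent to \eqref{I}. For $\alpha<1$, it is equivalent to
\begin{equation}\label{Gam}
\int_t^1\Lb_+(g(s))\min\Big\{1,\frac s{g(s)}\int_0^{g(s)}\Lb_-(y)\,\dd y\Big\}\,\dd s\to0 .
\end{equation}
\item[(ii)] Let $\ell$ be super-slowly varying. Then \eqref{KM} holds if $\Lb_-(x)/(q(x)\Lb_+(x))\to0$ as $x\downarrow0$, and fails if this ratio has positive lower limit.
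\end{itemize}
\end{theorem}

\begin{remark}\label{r:one}
For $\alpha=1$ our centering takes account of the jumps of both signs, and this cannot be avoided. In the bounded variation case, \cite[Theorem 4]{KM} uses $c_+(s)=s\int_{(0,a(s)]}y\Lambda(\dd y)$, and with that centering the statement needs a correction. Let $X$ be symmetric, with $\sigma=0$ and $\Lb_\pm(x)=x^{-1}(\log1/x)^{-2}$ for small $x$. All hypotheses of that theorem hold, and $c_+(s)\sim a(s)\log(1/s)$. As $\nu\equiv0$, Theorems \ref{t:RV} and \ref{t:main} give $Z_t=M_t+o_\p(L)$ for $c=0$. The supremum $\widetilde Z_t$ formed with $c_+$ is at most $Z_{\sqrt t}\vee(Z_t-L/3)$ for small $t$. The jumps before and after time $\sqrt t$ are independent, and $H_{\sqrt t}(xL)\to1/(2x)$. Therefore
\[
\liminf_{t\downarrow0}\p(\widetilde Z_t\le xL)\ge\exp\Big\{-\frac1{2x}-\frac1{2(x+1/3)}\Big\}>\Phi_1(x).
\]
\end{remark}

\begin{remark}
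The case $\alpha=2$ does occur. Let $\sigma=0$, $\Lb_-=0$, and $\Lb_+(x)=x^{-2}\exp\{-(\log\log1/x)^\rho\}$ for small $x$, where $\rho>1$. This process is attracted to the normal law at zero. Take $a$ from \eqref{aKM} and median centering. As in Remark \ref{r:Theta}, $b_*\sim L^{1/2}$. Also $h(x)\asymp\Lb_+(x)\log(1/x)(\log\log1/x)^{1-\rho}$. Hence $sh(vg(s))\asymp v^{-2}(\log L)^{1-\rho}$, uniformly for $t\le s\le\sqrt t$ and $1/L\le v\le1$, and so $R_\eps(s,g(s))-1\asymp\eps(\log L)^{\rho-1}$. By Theorem \ref{t:main} and Proposition \ref{p:check}(i), \eqref{DE} holds if and only if $\rho>2$.
\end{remark}

\section{Proof of Theorem \ref{t:M}}\label{s4}

Let $A(y)$ be the length of the interval $\{s\in(0,1]:a(s)<y\}$. The function $A$ is nondecreasing and regularly varying at zero with index $\alpha$. By Fubini's theorem,
\begin{equation}\label{HA}
H_t(x)=\int_{(0,\infty)}(A(y/x)-t)^+\,\Lambda(\dd y).
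\end{equation}
Fix $x>0$, and consider this formula for $H_t(xb)$ and for $H_t(b)$. The range $y>1$ contributes $o(1)$, by dominated convergence. Both integrands vanish for $y\le(1\wedge x)d(t)$. On the remaining range, replacing $(A-t)^+$ by $A$ changes the integrals by at most $t\Lb_+((1\wedge x)d(t))=o(1)$. Since $b\to\infty$, we have $A(y/(xb))/A(y/b)\to x^{-\alpha}$ uniformly in $0<y\le1$. This proves \eqref{Hscale}.

If $b=b_*$, then $H_t(xb)\le1<H_t(b/x)$ for $x>1$ and small $t$. Using \eqref{Hscale} and letting $x\downarrow1$, we get \eqref{J}.

Under \eqref{J} we have $H_t(xb)\to x^{-\alpha}$ for all $x>0$. Hence $b\sim b_*$, and \eqref{Mlaw} gives the limit law. Finally,
\[
0\le H_t(xb(t))-H_{2t}(xb(t))\le t\Lb_+(xd(t))\to0,
\]
so $b_*(2t)\sim b(t)\sim b_*(t)$. Being monotone, $b_*$ is slowly varying. \qed

\section{Proofs of Theorems \ref{t:main}--\ref{t:neg}}\label{s5}

\subsection{Upper and lower exponential bounds}

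For $\beta\ge2$ put $f_\beta(x)=\int_{(0,\infty)}(1\wedge(y/x)^\beta)\Lambda(\dd y)$, so that $f_\beta\le h$. The upper bound below is in the spirit of the Fuk--Nagaev inequalities \cite{FN}. The lower bound comes from a change of measure.

\begin{proposition}\label{p:exp}
For every $\eps\in(0,1)$ there are $w_0,C>0$, depending only on $\eps$, such that whenever $sh(x)\le w_0$,
\begin{gather}
\p\big(X_u-u\nu(x)>m_u+3\eps x\text{ for some }u\le s\big)\le C\big(e^{-\eps R_\eps(s,x)}+(sf_3(x))^2\big),\label{up}\\
\p\big(X_s-s\nu(x)\ge\eps x/16\big)\ge\tfrac14e^{-\eps R_\eps(s,x)/2}.\label{low}
\end{gather}
\end{proposition}

\begin{proof}
Write $R=R_\eps(s,x)$ and take $w_0\le\eps/2$, so that $R\ge2$ by \eqref{R1}. For $r\ge1$ let
\[
\chi(r)=\frac{\sigma^2r}{x^2}+\int_{|y|\le x}\Big(\frac{ry^2}{x^2}\wedge\frac{|y|}x\Big)\Lambda(\dd y).
\]
The integral $\int_{1/r}^1(1\wedge z^2/v^2)\,\dd v$ equals $z^2(r-1)$ for $0\le z\le1/r$, equals $2z-1/r-z^2$ for $1/r\le z\le1$, and is at most $1$ for $z>1$. Hence
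\[
\chi(r)-h(x)\le\int_{1/r}^1h(vx)\,\dd v\le2\chi(r)+h(x).
\]
Consequently
\begin{equation}\label{chi}
s\chi(r)\le2\eps\quad\text{for }1\le r\le R,\qquad s\chi(R)\ge\eps/4\quad\text{if }R<\infty .
\end{equation}

\emph{Upper bound.} Put $\mu=sf_3(x)\le w_0$ and
\[
W_u=\sigma B_u+\int_0^u\!\!\int_{[-x,\eps x/4]}y\,\widetilde N(\dd v,\dd y).
\]
By \eqref{LI}, $X_u-u\nu(x)$ is at most $W_u$ plus the sum of the jumps larger than $\eps x/4$ up to time $u$. That sum is at most $m_u$ unless there are two such jumps in $[0,s]$. This has probability at most $(s\Lb_+(\eps x/4))^2\le(4/\eps)^6\mu^2$.

For all real $z$ we have $e^z-1-z\le(z^2\wedge|z|)+(z^+)^3e^z$. So for finite $r\in[1,R]$,
\[
\log\E e^{rW_s/x}\le rs\chi(r)+\mu r^3e^{\eps r/4}\le2\eps r+\mu r^3e^{\eps r/4}.
\]
Doob's inequality gives
\[
\p\Big(\sup_{u\le s}W_u>3\eps x\Big)\le\exp\{-\eps r+\mu r^3e^{\eps r/4}\}.
\]
Take $r=R\wedge(2/\eps)\log(1/\mu)$, or let $r\to\infty$ if this is infinite. For small $w_0$ we have $r\ge1$ and $\mu r^3e^{\eps r/4}\le\mu^{1/2}r^3\le1$. Since $e^{-\eps r}\le e^{-\eps R}+\mu^2$, we obtain \eqref{up}.

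\emph{Lower bound.} We may assume that $R<\infty$. Let
\[
\phi(y)=\tfrac12\,\mathrm{sgn}(y)\,(1\wedge R|y|/x)\,1_{\{|y|\le x\}},
\]
and let $\dd\Q=G\,\dd\p$, where $G$ is the value at time $s$ of the stochastic exponential of $\frac{\sigma R}{2x}B+\iint\phi\,\dd\widetilde N$. By Girsanov's theorem \cite[Section 33]{Sato}, under $\Q$ the process $X$ is a L\'evy process on $[0,s]$ with L\'evy measure $(1+\phi)\Lambda$, and $\nu(x)$ is replaced by
\[
\nu(x)+\frac{\sigma^2R}{2x}+\int y\phi(y)\Lambda(\dd y)=\nu(x)+\frac{x\chi(R)}2 .
\]
By \eqref{chi} this adds at least $\eps x/8$ to $s\nu(x)$. The function $h$ grows at most by the factor $3/2$. So for small $w_0$, inequality \eqref{K} shows that the event $E$ in \eqref{low} has $\Q(E)\ge1/2$. By \eqref{R2},
\[
\E G^2=\exp\Big\{s\Big(\frac{\sigma^2R^2}{4x^2}+\int\phi^2\,\dd\Lambda\Big)\Big\}\le e^{sh(x/R)/4}\le e^{\eps R/2}.
\]
Now \eqref{low} follows from $\Q(E)^2\le\p(E)\,\E G^2$.
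\end{proof}

\subsection{Five auxiliary lemmas}

\begin{lemma}\label{l:kar}
Let $\beta\ge2$ and $\beta>\alpha$. There is a constant $C$ such that
\[
\int_t^1f_\beta(g(s))\,\dd s\le C\big(H_t(b)+th(d(t))\big).
\]
\end{lemma}

\begin{proof}
By Karamata's theorem, $\int_u^1a(s)^{-\beta}\dd s\le C_1ua(u)^{-\beta}$ for all $u\in(0,1]$. Fix $y>0$, and put $\psi(s)=1\wedge(y/g(s))^\beta$ and $u=t\vee A(y/b)$. The function $\psi$ is nonincreasing and equals $(y/g(s))^\beta$ for $s>u$. Thus $\int_u^1\psi\le C_1u\psi(t)$, and
\[
\int_t^1\psi(s)\,\dd s\le(1+C_1)(u-t)+C_1t\psi(t).
\]
Integrate against $\Lambda(\dd y)$ and use \eqref{HA}.
\end{proof}

\begin{lemma}\label{l:unif}
Condition \eqref{I} implies
\begin{equation}\label{W}
\sup_{t\le s\le1}w(s)\to0 .
\end{equation}
If $b$ is nonincreasing, then $th(d(t))\to0$ also implies \eqref{W}, and \eqref{W} together with \eqref{C} implies, for all $\eps>0$,
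\begin{equation}\label{Cu}
\sup_{t\le s\le1}\p(|X_s-c(s)|>\eps g(s))\to0,\qquad
\sup_{t\le u\le s\le1}\frac{|c(u)-u\nu(g(s))|}{g(s)}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $b\to\infty$, any fixed range $s\ge s_1>0$ is harmless in \eqref{W} and in the first relation of \eqref{Cu}.

Assume \eqref{I}. For $t\le s\le1/2$ there is $u\in[s,2s]$ with $\exp\{-\eps R_\eps(u,g(u))\}\le2I_t(\eps)$. For small $t$ this forces $R_\eps(u,g(u))\ge2$. By \eqref{R2}, $w(s)\le D^2w(u)\le2D^2\eps$, which proves \eqref{W}.

If $b$ is nonincreasing, then $g(s)\ge d(s)$ for $s\ge t$. This gives the second assertion and the first relation in \eqref{Cu}. For small $t$ and all $t\le u\le s\le1$, that relation and \eqref{K} show that the events $\{|X_u-c(u)|\le\eps g(s)\}$ and $\{|X_u-u\nu(g(s))|\le\eps g(s)\}$ both have probability greater than $1/2$. They therefore intersect, and the second relation follows.
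\end{proof}

Note that \eqref{W} implies the hypothesis of Theorem \ref{t:M}.

\begin{lemma}\label{l:last}
Under \eqref{W} and \eqref{Cu}, $\p(M_t>xb,\ Z_t\le(x-\eps)b)\to0$ for $0<\eps<x$.
\end{lemma}

\begin{proof}
We have $\p(m_t>xd(t))\to0$. Off this event, $M_t>xb$ means that $\Delta X_s>xg(s)$ for some $s\in(t,1]$. Let $T$ be the last such time. If $Z_t\le(x-\eps)b$, then $X_{T-}-c(T)<-\eps g(T)$. By the Mecke formula \cite[Theorem 4.1]{LP} and independence of increments, the probability that $T$ exists and satisfies this inequality is
\[
\int_t^1\Lb_+(xg(s))\,e^{-H_s(xb(t))}\,\p(X_s-c(s)<-\eps g(s))\,\dd s .
\]
The product of the first two factors has integral at most one. So the expression tends to zero by \eqref{Cu}.
\end{proof}

In what follows $\Delta_k=[2^kt,2^{k+1}t)$ for $0\le k<n_t=\lfloor\log_2(1/t)\rfloor$.

\begin{lemma}\label{l:jump}
Let $b$ be nonincreasing. If \eqref{I} and \eqref{C} hold and $H_t(b)=O(1)$, then $Z_t-M_t=o_\p(b)$.
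\end{lemma}

\begin{proof}
Lemma \ref{l:unif} gives \eqref{W} and \eqref{Cu}. Fix $\eps\in(0,1)$. By \eqref{Mlaw} and \eqref{Hscale}, $M_t/b$ is tight. Apply Lemma \ref{l:last} at finitely many points $x=2\eps,3\eps,\dots$, and note that $Z_t\ge Z_1$. This gives $\p(Z_t<M_t-3\eps b)\to0$.

For the other direction let
\[
F(s)=\exp\{-\eps R_\eps(s,g(s))\}+(sf_3(g(s)))^2 .
\]
By \eqref{I}, \eqref{W} and Lemma \ref{l:kar},
\[
\int_t^1F(s)\frac{\dd s}s\le I_t(\eps)+\sup_{t\le s\le1}w(s)\int_t^1f_3(g(s))\,\dd s\to0 .
\]
Choose $s_k\in\Delta_k$ with $F(s_k)\le2\int_{\Delta_k}F(s)\,\dd s/s$, and put $s_{-1}=t$. Then $\sum_{k\ge0}F(s_k)\to0$. The intervals $[s_{k-1},s_k]$ cover $[t,1/4]$, and $s_k\le4s_{k-1}$. By \eqref{up} and \eqref{Cu}, with probability tending to one we have, for all $k$ and all $u\in[s_{k-1},s_k]$,
\[
X_u-c(u)\le m_u+4\eps g(s_k)\le(M_t+4D^2\eps b)\,a(u).
\]
Since $Z_{1/4}$ is finite, $\p(Z_t>M_t+4D^2\eps b)\to0$.
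\end{proof}

The next lemma is the main step toward necessity.

\begin{lemma}\label{l:nec}
Let $b$ be nonincreasing, and suppose that $\p(X_s\ge c(s))\ge p>0$ for $s\le s_0$. Then \eqref{DE} implies $th(d(t))\to0$ and \eqref{C}.
\end{lemma}

\begin{proof}
The convergence in \eqref{DE} is uniform in $x$, because $\Phi_\alpha$ is continuous.

\textbf{Step 1. A priori bounds.} Let $K=(2C_0/p)^2$. For $s\le s_0$ and $x>0$,
\begin{gather}
sh(x)\ge K\quad\Longrightarrow\quad\p(X_s-c(s)>x)\ge p/2,\label{spread}\\
\p(X_s-c(s)<-2x)\le sh(x)/p.\label{left}
\end{gather}
The first statement follows from \eqref{conc}. For the second we may assume $sh(x)<p$. Then \eqref{K} gives $c(s)\le s\nu(x)+x$, and a second use of \eqref{K} gives \eqref{left}.

Choose $x_1\ge1$ with $1-\Phi_\alpha(x_1)<p/2$. By \eqref{DE} and \eqref{spread}, for small $t$ we have $sh(x_1g(s))<K$ on $[t,s_0]$. Hence $w(s)\le Kx_1^2$ there.

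\textbf{Step 2. Distant scales are almost independent.} Fix $\theta\ge1$, $\lambda>1$ and $\eps\in(0,1)$. Put $u=\theta t$ and $E=\{|X_u-c(u)|>\eps g(\lambda u)\}$. We bound the upper tail by \eqref{DE}, and the lower tail by \eqref{left} with $x=\eps g(\lambda u)/2$. This gives
\[
\limsup_{t\downarrow0}\p(E)\le\delta(\eps,\lambda):=1-\Phi_\alpha(\eps\lambda^{1/\alpha})+\frac{4Kx_1^2}{p\eps^2\lambda},
\]
and $\delta(\eps,\lambda)\to0$ as $\lambda\to\infty$. The variable
\[
\sup_{\lambda u\le s\le1}\frac{X_s-X_u+c(u)-c(s)}{a(s)}
\]
is independent of $X_u$, and off $E$ it differs from $Z_{\lambda u}$ by at most $\eps b$. Therefore, for $z>0$ and with $b=b(t)$,
\begin{equation}\label{AI}
\p(Z_u\le zb)\le\p(X_u-c(u)\le zg(u))\,\p(Z_{\lambda u}\le(z+2\eps)b)+2\delta(\eps,\lambda)+o(1).
\end{equation}

\textbf{Step 3. For every $\eta>0$ there is $n$ such that $\min_{1\le j\le n}w(2^jt)\le\eta$ for all small $t$.} Choose $i\ge1$ with $2^i\eta\ge K$, and put $z=D^{-i}/2$. Choose $k$ with $(1-p/2)^k<\Phi_\alpha(z)/2$, and put $\eps=z/(2k)$. Then choose $\lambda=2^l$ with $2k\delta(\eps,\lambda)<\Phi_\alpha(z)/2$, and let $n=1+lk$.

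Suppose that $w(2^jt)>\eta$ for all $1\le j\le n$, along some sequence $t\downarrow0$. For $u=2^{i+j}t$ we have $uh(g(2^jt))\ge K$ and $g(2^jt)\ge2zg(u)$. So \eqref{spread} gives $\p(X_u-c(u)\le2zg(u))\le1-p/2$. Apply \eqref{AI} successively at $u=2^{i+1}t,\ 2^{i+1}\lambda t,\dots,2^{i+1}\lambda^{k-1}t$. The levels stay below $2z$, and we obtain
\[
\p(Z_t\le zb)\le(1-p/2)^k+2k\delta(\eps,\lambda)+o(1).
\]
This contradicts \eqref{DE}.

\textbf{Step 4. The function $b$ is slowly varying.} Let $0<\eta<\Phi_\alpha(1/D)/4$. Take $j=j(t)\le n$ from Step 3, and put $x=a(2^jt)/a(t)\ge1$. Then $x^{-\alpha}\sim2^{-j}$ and $th(xd(t))\le\eta2^{-j}$. By \eqref{K}, outside an event of probability at most $2\eta2^{-j}$,
\begin{equation}\label{good}
\sup_{s\le2t}|X_s-s\nu(xd(t))|\le xd(t).
\end{equation}
For $s\in[t,2t]$ and small $t$,
\[
\p(X_s-c(s)\le xd(t))\ge\p(Z_t\le b/D)>2\eta .
\]
So this event meets \eqref{good}, and $c(s)\ge s\nu(xd(t))-2xd(t)$. On the event \eqref{good} we thus have $X_s-c(s)\le3xg(s)$ for all $s\in[t,2t]$. It follows that
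\[
\p(Z_{2t}\le3xb(t))-\p(Z_t\le3xb(t))\le2\eta2^{-j}.
\]
Let $\rho=b(t)/b(2t)\ge1$. The left side equals $\Phi_\alpha(3x\rho)-\Phi_\alpha(3x)+o(1)$, which is at least $e^{-1}(3x)^{-\alpha}(1-\rho^{-\alpha})+o(1)$. As $j$ is bounded,
\[
\limsup_{t\downarrow0}(1-\rho^{-\alpha})\le2e3^\alpha\eta .
\]
Since $\eta$ is arbitrary, $\rho\to1$. The monotone function $b$ is therefore slowly varying.

\textbf{Step 5. Conclusion.} By Step 4, $Z_{\lambda t}/b(t)$ also converges in law to $\Phi_\alpha$. So \eqref{AI} with $u=t$ gives
\[
\Phi_\alpha(z)\le\Phi_\alpha(z+2\eps)\liminf_{t\downarrow0}\p(X_t-c(t)\le zd(t))+2\delta(\eps,\lambda).
\]
Let $\lambda\to\infty$ and then $\eps\downarrow0$. We get $\p(X_t-c(t)>zd(t))\to0$ for all $z>0$. By \eqref{spread}, for each $z>0$ we have $th(zd(t))<K$ for small $t$. Use this at time $\theta t$ with $z=\theta^{-1/\alpha}/2$. Since $d$ is regularly varying with index $1/\alpha$, it yields $th(d(t))\le K/\theta$ for small $t$. Hence $th(d(t))\to0$. Now \eqref{left} controls the lower tail, and \eqref{C} follows.
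\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

(i) By Lemma \ref{l:unif} and Theorem \ref{t:M} we may take $b=b_*$, which is nonincreasing and slowly varying. Lemma \ref{l:jump} gives $Z_t-M_t=o_\p(b)$, and Theorem \ref{t:M} gives \eqref{DE}. Next,
\[
Z_t\le Y_t\le\max\Big\{Z_t,\ \sup_{0<u\le t}\frac{|X_u-c(u)|}{a(t)},\ 0\Big\}.
\]
Since $d$ is regularly varying with positive index, $d(u)\le2d(t)$ for $u\le t$ and small $t$. As in Lemma \ref{l:unif}, \eqref{C} and \eqref{K} then give $\sup_{u\le t}|c(u)-u\nu(d(t))|=o(d(t))$. By \eqref{K} again, $\sup_{u\le t}|X_u-c(u)|=o_\p(d(t))$. Hence $Y_t-Z_t=o_\p(b)$.

\smallskip
(ii) The $e^{-1}$-quantile of $Z_t$ is nonincreasing in $t$ and asymptotic to $b(t)$. So we may assume that $b$ is nonincreasing. Lemmas \ref{l:nec} and \ref{l:unif} give \eqref{C}, \eqref{W} and \eqref{Cu}.

Suppose that \eqref{I} fails. Then $I_t(\eps)$ is bounded away from zero along a sequence $t\downarrow0$, for some $\eps\in(0,1)$. We work along this sequence. By \eqref{W} and \eqref{R1}, $R_\eps(s,g(s))\to\infty$ uniformly in $s\in[t,1]$. Hence
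\[
\int_t^1\exp\{-\eps R_\eps(s,g(s))/4\}\,\frac{\dd s}s\to\infty .
\]
We can therefore choose points $s_k\in\Delta_k$, with $k$ running over the indices of one parity, such that for $x_k=g(s_k)$
\[
\sum_k\exp\{-\eps R_\eps(s_k,x_k)/4\}\to\infty .
\]
The intervals $[s_k/2,s_k]$ are disjoint, so the events
\[
E_k=\{X_{s_k}-X_{s_k/2}-s_k\nu(x_k)/2\ge\eps x_k/32\}
\]
are independent. Since $R_{\eps/2}(s/2,x)=R_\eps(s,x)$, inequality \eqref{low} gives $\sum_k\p(E_k)\to\infty$. Thus $\p(\bigcup_kE_k)\to1$. Let
\[
F_k=\{X_{s_k/2}-s_k\nu(x_k)/2\ge-\eps x_k/128\}.
\]
By \eqref{K} and \eqref{W}, $\min_k\p(F_k)\to1$, and $F_k$ is independent of $(E_j)_{j\ge k}$. We split according to the largest $k$ for which $E_k$ occurs, as in the Feller--Chung lemma, and get
\[
\p\Big(\bigcup_k(E_k\cap F_k)\Big)\ge\min_k\p(F_k)\;\p\Big(\bigcup_kE_k\Big)\to1 .
\]
On $E_k\cap F_k$, \eqref{Cu} gives $X_{s_k}-c(s_k)>\eps x_k/64$ for small $t$. So $\p(Z_t\le\eps b/64)\to0$, contrary to \eqref{DE}. This proves \eqref{I}.

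By Lemma \ref{l:last}, $\liminf\p(M_t\le2b)\ge\Phi_\alpha(1)$. So $H_t(b)=O(1)$, by \eqref{Mlaw} and \eqref{Hscale}. Lemma \ref{l:jump} now shows that $M_t/b$ converges in law to $\Phi_\alpha$. By \eqref{Mlaw}, $H_t(xb)\to x^{-\alpha}$ for all $x>0$. This gives \eqref{J}, also for the original, asymptotically equivalent, function $b$.

\smallskip
(iii) Medians satisfy the hypothesis of (ii). Conversely, under \eqref{I}, relations \eqref{W} and \eqref{K} give $X_t-t\nu(d(t))=o_\p(d(t))$. So any median of $X_t$ is $t\nu(d(t))+o(d(t))$, and \eqref{C} holds. Now apply (i). \qed

\subsection{Proof of Proposition \ref{p:check}}

(i) For $s\ge t$ we have $R_\eps(s,g(s))\ge R_\eps(s,d(s))$. So for small $s$ the exponential in \eqref{I} is at most $(\log1/s)^{-2}$. For fixed $s$ it tends to zero by \eqref{R1}. Dominated convergence gives \eqref{I}. The particular case follows from \eqref{R1}.

(ii) and (iii). Condition \eqref{I} implies $th(d(t))\to0$. Assume from now on only this and \eqref{J}. By Theorem \ref{t:M} we may take $b=b_*$, and $d$ is regularly varying with index $1/\alpha$. Let $d^{\leftarrow}$ be an asymptotic inverse of $d$. Then $h(x)=o(1/d^\leftarrow(x))$ as $x\downarrow0$. If $\alpha>1$, Karamata's theorem gives
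\[
|\nu(x)|\le|\gamma|+x\Lb(x)+\int_x^1\Lb(y)\,\dd y=o(x/d^\leftarrow(x)).
\]
If $\alpha<1$, it gives $\int_0^xh(y)\,\dd y=o(x/d^\leftarrow(x))$. In that case $X$ has bounded variation, and $|\nu(x)-\gamma_0|\le\int_0^xh(y)\,\dd y$. Putting $x=d(t)$ and using \eqref{K}, we get (ii). For $\alpha<1$ we also get $t\int_0^1h(vd(t))\,\dd v\to0$. So $R_\eps(t,d(t))=\infty$ for small $t$, and (i) gives \eqref{I}. \qed

\subsection{Proof of Theorem \ref{t:BG}}

The Blumenthal--Getoor index equals $\limsup_{x\downarrow0}\log\Lb(x)/\log(1/x)$, and by \eqref{bal} we may replace $\Lb$ by $\Lb_+$ here. We use Valiron's theorem on proximate orders (see \cite{Shah} and \cite[Theorem 2.3.11]{BGT}). It says that a monotone function for which this upper limit is $\alpha$ admits a function $f$, regularly varying at zero with index $-\alpha$, such that the ratio of the two has a positive finite upper limit at zero. We may take $f$ to be a continuous decreasing bijection of $(0,\infty)$. Then $a(t)=f^{-1}(1/t)$ satisfies \eqref{prox}.

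Now let $a$ be any function satisfying \eqref{prox}. The integrals $\int_{t/2}^t\Lb_+(a(s))\,\dd s$ do not tend to zero, so $H_0(1)=\infty$. By \eqref{HA} and the regular variation of $A$, $H_0(x)=\infty$ for all $x$. Thus $b=b_*\to\infty$.

Since $a(A(x)/2)<x$, conditions \eqref{prox} and \eqref{bal} give $\Lb(x)=O(1/A(x))$. As $\alpha<2$, Karamata's theorem gives $h(x)=O(1/A(x))$. Hence, for a constant $C$ and each fixed $x\ge1$,
\begin{equation}\label{tight}
\limsup_{t\downarrow0}th(xa(t))\le Cx^{-\alpha}.
\end{equation}
It follows that $th(d(t))\to0$. So \eqref{W} and \eqref{J} hold. Also $t|\nu(xa(t))-\nu(a(t))|\le xa(t)\,t\Lb(a(t))$. Together with \eqref{K} and \eqref{tight}, this shows that $(X_t-t\nu(a(t)))/a(t)$ is tight. This gives \eqref{C}.

By \eqref{bal} and \eqref{J}, $\int_t^1\Lb_-(g(s))\,\dd s=O(1)$. Lemma \ref{l:kar} with $\beta=2$, applied to $X$ and to $-X$, therefore gives $\int_t^1h(g(s))\,\dd s=O(1)$. By \eqref{R1},
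\[
\exp\{-\eps R_\eps(s,g(s))\}\le e^{-\eps^2/w(s)}\le2\eps^{-4}w(s)^2 .
\]
So $I_t(\eps)\le2\eps^{-4}\sup_{t\le s\le1}w(s)\int_t^1h(g(s))\,\dd s\to0$, which is \eqref{I}.

For the two-sided statement, apply Theorem \ref{t:M} to the jumps $|\Delta X_s|$. The argument above then gives \eqref{I}, \eqref{C} and $\int_t^1\Lb(g(s))\,\dd s\to1$ without using \eqref{bal}. It remains to apply Lemma \ref{l:jump} to $X$ and to $-X$. \qed

\subsection{Proof of Theorem \ref{t:RV}}

For fixed $x_0>0$, dominated convergence gives
\begin{equation}\label{far}
\int_0^1\Lb_+(ya(s))1_{\{ya(s)>x_0\}}\,\dd s\to0\qquad\text{as }y\to\infty .
\end{equation}
Let $\beta,\delta>0$, and let $x_0$ be small. The set of $s\in[t,1]$ with $L^\beta a(s)\le x_0$ has $\dd s/s$-measure $L-O(\log L)$. On this set Potter's bounds give
\[
C^{-1}L^{-\beta(\alpha+\delta)}\le s\Lb_+(L^\beta a(s))\le CL^{-\beta(\alpha-\delta)}.
\]
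Thus $H_t(L^\beta)=L^{1-\alpha\beta+o(1)}+o(1)$, and $b=b_*=L^{1/\alpha+o(1)}$. By Potter's bounds again, $t\Lb_+(xd(t))=L^{-1+o(1)}$ for each $x>0$. So Theorem \ref{t:M} applies and \eqref{J} holds. Up to this point the negative jumps have not been used.

By Karamata's theorem, $h(x)=O(\Lb_+(x)(\log1/x)^\kappa)$. Hence $th(d(t))\le L^{\kappa-1+o(1)}$, and \eqref{I} follows from Proposition \ref{p:check}(i). For $\alpha\ne1$, \eqref{C} follows from Proposition \ref{p:check}(ii). For $\alpha=1$, Potter's bounds give $t\Lb(va(t))\le CL^\kappa v^{\delta-1}$ for $1\le v\le b$. So for small $\delta$,
\[
t|\nu(d(t))-\nu(a(t))|\le ta(t)\Big(\Lb(a(t))+\int_1^b\Lb(va(t))\,\dd v\Big)=O(a(t)L^\kappa b^\delta)=o(d(t)),
\]
and \eqref{C} follows from \eqref{K}.

Finally,
\[
\Theta(t)=\int_t^{t_0}\frac{\Lb_+(L^{1/\alpha}a(s))}{s\Lb_+(a(s))}\,\dd s .
\]
By \eqref{far} and Potter's bounds, the range $s>e^{-\sqrt L}$ contributes $o(1)$, both here and to $H_t(L^{1/\alpha})$. Hence $\Theta(t)=(1+o(1))H_t(L^{1/\alpha})+o(1)$. Consider any sequence along which $L^{1/\alpha}/b_*\to\lambda\in[0,\infty]$. Along it $\Theta(t)\to\lambda^{-\alpha}$ by Theorem \ref{t:M}, and $\p(Z_t\le xL^{1/\alpha})\to\Phi_\alpha(\lambda x)$ by \eqref{DE}. This proves \eqref{Theta}. \qed

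\subsection{Proof of Theorem \ref{t:neg}}

By the first paragraph of the preceding proof, Theorem \ref{t:M} applies and \eqref{J} holds.

\smallskip
\emph{Part (i), $\alpha\ge1$.} For $\alpha=1$ this is Theorem \ref{t:main}(iii). For $\alpha>1$, by Theorem \ref{t:main} and Proposition \ref{p:check}(ii) it suffices to show that $\liminf_{s\downarrow0}\p(X_s\ge0)>0$.

Let $U$ and $V$ be the compensated sums of the jumps in $(0,1]$ and in $[-1,0)$, respectively. They are independent, and $X_s=\gamma s+U_s+V_s$ with probability tending to one. Under \eqref{RV}, $U_s/a(s)$ converges in law to a centered $\alpha$-stable variable, and $s=o(a(s))$. So $\liminf_{s\downarrow0}\p(\gamma s+U_s\ge0)>0$. If $V\not\equiv0$, choose $\theta>0$ with $\E e^{\theta V_s}=e$. Since $(e^{-z}-1+z)/z^2$ decreases on $(0,\infty)$, we have $\E e^{2\theta V_s}\le e^4$. The Paley--Zygmund inequality gives $\p(V_s\ge0)\ge(1-e^{-1})^2e^{-2}$, and the claim follows.

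\smallskip
\emph{Part (i), $\alpha<1$.} Now write $X=U-V$ with independent driftless subordinators $U$ and $V$. Let $Z_t^U$ be the analogue of $Z_t$ for $U$. Then $Z_t\le Z^U_t$, and $Z^U_t$ satisfies \eqref{DE} by Theorem \ref{t:RV}. The L\'evy--Khintchine formula shows that, up to absolute constants,
\[
\E(1-e^{-V_s/x})\asymp\min\Big\{1,\frac sx\int_0^x\Lb_-(y)\,\dd y\Big\}.
\]
The left side lies between $(1-e^{-\eps})\p(V_s>\eps x)$ and $\eps+\p(V_s>\eps x)$. In view of \eqref{J}, condition \eqref{Gam} is therefore equivalent to
\[
\Gamma_t(\eps):=\int_t^1\Lb_+(g(s))\,\p(V_s>\eps g(s))\,\dd s\to0\qquad\text{for all }\eps\in(0,1).
\]

Suppose this holds. By \eqref{RV} and \eqref{far}, the expected number of $s\in(t,1]$ with $\Delta U_s>xg(s)$ and $V_s>\eps g(s)$ is $O(\Gamma_t(\eps))+o(1)$. So $\p(M_t>xb,\ Z_t\le(x-\eps)b)\to0$. Together with $Z_t\le Z_t^U$, this gives \eqref{DE}.

Conversely, assume \eqref{DE}. Since $Z_t\le Z^U_t$ and the two have the same limit law,
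\begin{equation}\label{gap}
\p\big(Z_t^U>b,\ Z_t\le(1-\eps/2)b\big)\to0 .
\end{equation}
Consider the event that there is $s\in(t,1]$ with the following three properties:
\begin{itemize}
\item $g(s)<\Delta U_s\le(1+\eps/4)g(s)$;
\item $V_s>\eps g(s)$;
\item $Z_t^U\le\eps b/4$ once this jump is deleted from $U$.
\end{itemize}
Such an $s$ is unique. On this event $X_u\le\eps g(u)/4+(1-3\eps/4)g(s)1_{\{u\ge s\}}$ for all $u\in[t,1]$, so the event in \eqref{gap} occurs. By the Mecke formula, its probability is
\[
\p(Z_t^U\le\eps b/4)\int_t^1\Lambda\big((g(s),(1+\eps/4)g(s)]\big)\,\p(V_s>\eps g(s))\,\dd s .
\]
By \eqref{RV} and \eqref{far} this is at least $\eta\Gamma_t(\eps)-o(1)$, for some $\eta=\eta(\eps)>0$. Hence $\Gamma_t(\eps)\to0$.

\smallskip
\emph{Part (ii).} By Remark \ref{r:Theta}, $b\sim L^{1/\alpha}$, so \eqref{KM} is the same as \eqref{DE}. Super-slow variation gives, uniformly for $t\le s\le\sqrt t$ and $1/L\le v\le1$,
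\[
s\Lb_+(vg(s))\sim v^{-\alpha}/L,\qquad q(vg(s))\asymp q(t).
\]
For fixed $\lambda>0$ and $r=\lambda\log L$, the definition of $q$ gives $\int_{1/r}^1v^{-\alpha}\dd v\asymp L/q(t)$ in all three cases. Hence, uniformly for $t\le s\le\sqrt t$,
\begin{equation}\label{crit}
s\int_{1/r}^1q(vg(s))\Lb_+(vg(s))\,\dd v\asymp1 .
\end{equation}

If $\Lb_-=o(q\Lb_+)$, then $h=o(q\Lb_+)$ by Karamata's theorem. By \eqref{crit} at $s=t$, for all $\eps,\lambda>0$ we have $R_\eps(t,d(t))\ge\lambda\log L$ for small $t$. Proposition \ref{p:check} and Theorem \ref{t:main} then give \eqref{DE}.

Now suppose that $\Lb_-\ge\eta q\Lb_+$ near zero, for some $\eta>0$. Since $h\ge\Lb_-$, \eqref{crit} with $\lambda=1$ shows that for a small enough $\eps\in(0,1)$ we have $R_\eps(s,g(s))\le\log L$ on $[t,\sqrt t]$. Thus $I_t(\eps)\ge L^{1-\eps}/2$, and \eqref{I} fails. If $\alpha<1$, then $s\Lb_-(g(s))$ is bounded away from zero on $[t,\sqrt t]$, while $\int_t^{\sqrt t}\Lb_+(g(s))\,\dd s\to1/2$. So \eqref{Gam} fails as well. In each case part (i) shows that \eqref{DE} fails. \qed

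\end{document}
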